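\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\Large A short proof of a $3$-approximation for the minimum sum of radii
problem with outliers and generalized lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum sum of radii problem with outliers, all but $m$ points of a
metric space must be covered by at most $k$ balls of least total radius.
Buchem, Ettmayr, Rosado, and Wiese gave a $(3+\epsilon)$-approximation for this
problem, and a $(3.5+\epsilon)$-approximation when the clusters must also meet
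generalized lower bounds. Without lower bounds, approximation schemes are now
known, but their analyses are involved.

We give a short, self-contained proof that both problems have a deterministic
polynomial-time $3$-approximation. We run the classical primal-dual algorithm
and observe that changing two of its tight balls changes the pruned solution in
at most two connected pieces. Each piece can be replaced by one ball, centered
near a centroid of a spanning tree. The proof needs no parametric search and no
case analysis of paths of balls.
\end{abstract}

\section{Introduction.}

A common way to summarize a set of data points is to cover it with a few balls.
Paying only for the largest ball leads to $k$-\textsc{Center}. Paying for every
ball leads to \textsc{Minimum Sum of Radii}. Since a handful of stray points can
dominate either cost, one often lets a solution ignore some points.

An instance of \textsc{Minimum Sum of Radii with Outliers} consists of a metric
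space $(X,d)$ with $n$ points and integers $1\le k\le n$ and $m\ge0$. A solution
is a family of at most $k$ balls $B(i,r):=\{j\in X:d(i,j)\le r\}$, with $i\in X$,
that covers at least $n-m$ points. Its cost is the sum of the radii. The choice
$m=0$ gives the problem without outliers.

For $m=0$, Charikar and Panigrahy~\cite{CP} obtained the ratio $3.504+\epsilon$ by
a primal-dual method, and Friggstad and Jamshidian~\cite{FJ} lowered it to
$3.389$. Ahmadian and Swamy~\cite{AS} reached $12.365$ with outliers, also in the
presence of lower bounds on the cluster sizes. Buchem, Ettmayr, Rosado, and
Wiese~\cite{BERW} then proved the ratio $3+\epsilon$ with outliers, and
$3.5+\epsilon$ with outliers and generalized lower bounds. Their proof runs a
parametric search over the breakpoints of the dual process and extracts a
specially ordered set of tight balls. It then covers \emph{every} connected
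component of that set by one ball, whose radius is bounded through a long case
analysis of paths.

Very recently, Grandoni, Gupta, and Yadav~\cite{GGY} found a randomized PTAS for
$m=0$, and Feng et al.~\cite{Feng} found a deterministic PTAS for all $m$. The
latter implies the $(3+\epsilon)$-approximation, but not by an easy route. It
uses a dynamic program over recursive partitions, a bound across scales on the
number of balls shared between regions, and a density potential to bound the
number of subproblems.

\subsection{Our contribution.}

We prove both approximation guarantees of~\cite{BERW} by one short argument, with
ratio $3$ in each case (Theorems~\ref{thm:main} and~\ref{thm:lb}). No earlier
result is used as a black box. Without lower bounds, our contribution is the
proof, since~\cite{Feng} has a better ratio. With lower bounds, we know of no
earlier polynomial-time ratio below $3.5+\epsilon$.

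We return to the pruning rule of Charikar and Panigrahy: scan the tight balls
from large to small, keep a disjoint subfamily greedily, and triple the radii.
Buchem et al.\ abandon this rule because one additional tight ball can set off a
long cascade of changes in the greedy choice. Our main point is that the cascade
is harmless because it is \emph{connected}. Suppose that two families of tight
balls differ in at most two balls, that pruning the first gives a cheap result,
and that pruning the second gives few balls. The two results then differ in at
most two connected pieces, and we replace each piece by one ball. The tripled
balls of the cheap side pay for this, up to an additive $O(R)$, where $R$ bounds
all radii. As we merge only twice, rather than once per cluster, we can afford
such an error. A two-line centroid argument therefore replaces the path analysis
of~\cite{BERW}.

To find the two families, we use plain bisection on the Lagrangian multiplier and
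then move from one list of tight balls to the other by swapping adjacent entries.
The loss of $O(R)$ is absorbed by guessing a constant number of optimal balls.
This bookkeeping is also what removes the $\epsilon$. We make no attempt to
optimize the exponent of the running time.

Several ingredients are not ours. Guessing the largest balls, the dual growth,
pruning, and bisection come from~\cite{CP}. So does the stability estimate in
Lemma~\ref{lem:stable}, which was adapted to outliers in~\cite{AS}. From~\cite{AS}
we also take the separate treatment of the last tight ball and the assignment
step in Appendix~\ref{apx:lb}. The plan of finding two almost equal families on
opposite sides of $k$ by mixing two lists is due to~\cite{BERW}, and our swaps
are a simpler way to carry it out. Connected families of balls are merged
in~\cite{BERW} and, for components formed by two solutions, in~\cite{GGY}.
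Tracing how a change spreads through a greedy independent set is familiar from
dynamic graph algorithms~\cite{CHK}.

\subsection{Other related work.}

Gibson et al.~\cite{Gibson} showed that \textsc{Minimum Sum of Radii} is
$\mathsf{NP}$-hard and gave a quasi-polynomial approximation scheme. Algorithms
parameterized by $k$ appear in~\cite{GGYfpt} and, for constraints that are
preserved under merging clusters, in~\cite{Gadekar}. For the sum of
\emph{diameters}, the usual factor-two reduction turns Theorem~\ref{thm:main}
into a $6$-approximation, but better ratios are known. A ratio of $4+\epsilon$
due to Eube and R\"oglin is reported in~\cite{GGY} (we have not compared our
argument with theirs), and~\cite{Feng} achieves $2$ even with outliers.

\section{$3$-approximation algorithm with outliers.}\label{sec:main}

A ball $B$ always comes with a specified center $c_B$ and radius $r_B$, and we
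write $3B:=B(c_B,3r_B)$. For a family $F$ of balls, let
$\sr(F):=\sum_{B\in F}r_B$. Two balls \emph{meet} if they share a point of $X$.
Connectivity of a family refers to the graph that joins balls which meet.

Fix an optimal solution, of cost $\OPT$. We may assume that its balls are among
the at most $n^2$ balls $B(i,d(i,j))$ with $i,j\in X$. We guess the family $P$ of
its $12$ largest balls (all of them, if there are fewer). This means that we try
every choice, abandon a run if one of its steps fails, and return the cheapest
feasible solution found. Let $O$ consist of the other optimal balls, and let $R$
be the least radius in $P$. Let $\calb$ be the family of balls $B(i,d(i,j))$ of
radius at most $R$, so that $O\subseteq\calb$. A \emph{target} is a point that
lies in some ball of $\calb$ but in no ball of $P$. Put
\[
  k':=k-|P|,\qquad p:=n-m-\Bigl|\bigcup_{B\in P}B\Bigr| .
\]
It remains to cover $p$ targets with $k'$ balls, as $O$ does. If $p\le0$, there is
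nothing to do. If $R=0$, then the balls of $\calb$ are single points, so $p\le k'$
and any $p$ targets can be covered at no cost. From now on $p\ge1$ and $R>0$.
Lemmas~\ref{lem:compute} and~\ref{lem:round} use only the following facts.
\begin{equation}\label{eq:setting}
\parbox{0.85\textwidth}{All balls of $\calb$ have radius at most $R$, every
target lies in one of them, and some unknown $O\subseteq\calb$ with $|O|\le k'$
covers at least $p$ targets.}
\end{equation}

Fix one ordering of $\calb$ by non-increasing radius. To \emph{prune} a family
$G\subseteq\calb$, scan it in this order and keep each ball that meets no ball
kept so far. Denote the result by $D(G)$. Its balls are pairwise disjoint, and by
the triangle inequality,
\begin{equation}\label{eq:prune}
  \text{every $B\in G\setminus D(G)$ meets an earlier ball $A\in D(G)$, and then
  $B\subseteq 3A$.}
\end{equation}
We look for two similar families, one cheap and the other feasible.

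\begin{defn}
A pair $(G,G')$ of subfamilies of $\calb$ is a \emph{bracket} if
\begin{enumerate}[label=\normalfont B\arabic*.,noitemsep,leftmargin=1.5cm]
\item $\sr(D(G))\le\sr(O)+2R$,
\item $G'$ covers at least $p$ targets and $|D(G')|\le k'$, and
\item the symmetric difference $G\sd G'$ contains at most two balls.
\end{enumerate}
\end{defn}

The next two lemmas are proved in Subsections~\ref{sub:compute}
and~\ref{sub:round}, respectively.

\begin{lem}\label{lem:compute}
A bracket can be computed in polynomial time.
\end{lem}

\begin{lem}\label{lem:round}
Given a bracket, we can in polynomial time select at most $k'$ pairwise disjoint
balls of $\calb$ and enlarge their radii, so that the enlarged balls cover at
least $p$ targets and have total radius at most $3\,\sr(O)+24R$.
\end{lem}

Together with $P$, the enlarged balls form a feasible solution. Since $p\ge1$, the
family $O$ is nonempty, so $|P|=12$ and $\sr(P)\ge12R$. The cost is thus at most
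\[
  \sr(P)+3\,\sr(O)+24R\;\le\;3\,\sr(P)+3\,\sr(O)\;=\;3\,\OPT .
\]
This proves our main theorem.

\begin{thm}\label{thm:main}
\textsc{Minimum Sum of Radii with Outliers} has a deterministic polynomial-time
$3$-approximation algorithm.
\end{thm}

\subsection{Computing a bracket.}\label{sub:compute}

We give each target $j$ a value $\alpha_j\ge0$, and write $\alpha(S)$ for the total
value of the targets in a set $S$. For a parameter $\lambda\ge0$, a ball
$B\in\calb$ is \emph{tight} if $\alpha(B)=r_B+\lambda$. Initially all values are
zero and all targets are active. While there is an active target, raise all active
values at the same speed until some ball containing an active target is tight
(this may take no time). Append the first such ball to a list, and deactivate its
targets.

There are at most $n$ rounds, and each multiplies the common denominator of the
values by at most $n$. So the process takes polynomial time. The final list
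$L(\lambda)$ covers all targets, and the following properties are immediate.
\begin{enumerate}[label=G\arabic*.,noitemsep,leftmargin=1.5cm]
\item We have $\alpha(B)\le r_B+\lambda$ for all $B\in\calb$, with equality for
  the listed balls.
\item If a prefix of the list covers target $i$ but not target $j$, then
  $\alpha_i\le\alpha_j$.
\item Every target $j$ has the largest value in some listed ball, namely the
  first one that contains it. In particular, $\alpha_j\ge\lambda/n$.
\end{enumerate}

\begin{lem}\label{lem:stable}
Let $\alpha$ and $\alpha'$ be the values for parameters $\lambda$ and $\lambda'$
with $|\lambda-\lambda'|\le\delta$. Then $|\alpha_j-\alpha'_j|\le2^n\delta$ for
every target $j$.
\end{lem}
\begin{proof}
Sort the targets by non-decreasing $\min\{\alpha_j,\alpha'_j\}$, and put
$e_j:=|\alpha_j-\alpha'_j|$. Fix $j$, and assume by symmetry that
$\alpha_j\le\alpha'_j$. Let $B$ be the ball that G3 provides for $j$ in
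$L(\lambda)$. By G1 we have $\alpha'(B)-\alpha(B)\le\delta$. Hence $e_j$ is at most
$\delta$ plus the sum of $e_i$ over the targets $i\in B$ with
$\alpha'_i<\alpha_i$. Each such $i$ satisfies $\alpha'_i<\alpha_i\le\alpha_j$, so
it precedes $j$. By induction, the $h$-th target $j$ has $e_j\le2^{h-1}\delta$.
\end{proof}

A \emph{shuffle} of two lists interleaves their entries while keeping the order
within each list. The \emph{head} of a list is the set of balls in its shortest
prefix that covers at least $p$ targets. Put $\eta:=R/(3n)$ and
$\delta:=\eta/2^n$.

\begin{lem}\label{lem:cheap}
Let $0\le\lambda\le\lambda'\le\lambda+\delta$, and let $G$ be the head of a shuffle
of $L(\lambda)$ and $L(\lambda')$. If $|D(G)|>k'$ or $\lambda=0$, then
$\sr(D(G))\le\sr(O)+2R-\lambda/n$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:stable}, the values $\alpha,\alpha'$ of the two runs differ by at
most $\eta$ at each target. Let $G^-$ be $G$ without the ball listed last. Let $U$
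and $W$ be the sets of targets covered by $G^-$ and by $O$, so that
$|U|<p\le|W|$. The family $G^-$ is the union of a prefix of $L(\lambda)$ and a
prefix of $L(\lambda')$. Hence G2 gives $\alpha_i\le\alpha_j+2\eta$ for all targets
$i\in U$ and $j\notin U$. Match $U\setminus W$ injectively into $W\setminus U$. At
least one target of $W\setminus U$ is left over, and its value is at least
$\lambda/n$ by G3. Summing G1 over the balls of $O$, we get
\begin{equation}\label{eq:upper}
  \alpha(U)+\lambda/n\;\le\;\alpha(W)+2n\eta\;\le\;\sr(O)+k'\lambda+2n\eta .
\end{equation}
Now let $E:=D(G)\cap G^-$. Each $B\in E$ is tight in one of the two runs, so
$r_B+\lambda\le\alpha(B)+\eta|B|$. These balls are pairwise disjoint and their
targets lie in $U$. Therefore
\begin{equation}\label{eq:lower}
  \sr(E)+|E|\lambda\;\le\;\alpha(U)+n\eta .
\end{equation}
As $E$ misses at most one ball of $D(G)$, we have $\sr(D(G))\le\sr(E)+R$, and the
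hypothesis gives $|E|\lambda\ge k'\lambda$. Adding~\eqref{eq:upper}
and~\eqref{eq:lower} and using $3n\eta=R$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
Call a list with head $G$ \emph{large} if $|D(G)|>k'$, and \emph{small} otherwise.
Lemma~\ref{lem:cheap} applies to the head of $L(\lambda)$ itself, by taking
$\lambda'=\lambda$ and concatenating the two copies. So if $L(0)$ is small and has
head $G$, then $(G,G)$ is a bracket. Assume that $L(0)$ is large. For
$\Lambda:=n(k'+3)R$ the list $L(\Lambda)$ is small, since otherwise
Lemma~\ref{lem:cheap} and $\sr(O)\le k'R$ would give a negative sum of radii.
After $O(n)$ bisection steps on $[0,\Lambda]$, we have
$\lambda<\lambda'\le\lambda+\delta$ such that $L:=L(\lambda)$ is large and
$L':=L(\lambda')$ is small.

The concatenation $LL'$ is large, and $L'L$ is small. Transform the former into
the latter by repeatedly swapping an entry of $L$ with an entry of $L'$ that
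directly follows it. This takes at most $n^2$ swaps, and every intermediate list
is a shuffle. Some swap, say of positions $q$ and $q+1$, turns a large list with
head $G$ into a small list with head $G'$. Then B2 holds, and
Lemma~\ref{lem:cheap} gives B1.

The swap changes the set of balls in no prefix except the one of length $q$. If
the first $q-1$ entries covered $p$ targets, or if the first $q+1$ entries did
not, we would have $G=G'$. So both heads contain the first $q-1$ entries and are
contained in the first $q+1$ entries. This gives B3.
\end{proof}

\subsection{Computing a feasible solution.}\label{sub:round}

We first bound the cost of replacing a connected family by a single ball.

\begin{lem}\label{lem:centroid}
In a nonempty connected family $M$ of balls, we can find in polynomial time a ball
$A$ such that every point covered by $M$ is within distance $\sr(M)+r_A$ of $c_A$.
\end{lem}
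\begin{proof}
Root a spanning tree of $M$, and let $A$ be a deepest vertex whose subtree has
total radius at least $\sr(M)/2$. Every component of the tree minus $A$ then has
total radius at most $\sr(M)/2$. If $A,B_1,\dots,B_h$ is a path in the tree, then
$B_1,\dots,B_h$ lie in one such component. So each point of $B_h$ is within distance
$r_A+2(r_{B_1}+\dots+r_{B_h})\le r_A+\sr(M)$ of $c_A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $(G,G')$ be the bracket, and write $D:=D(G)$ and $D':=D(G')$. Call the
connected components of $D\sd D'$ \emph{cascades}. We claim that for every
cascade $K$,
\begin{equation}\label{eq:cascade}
\parbox{0.85\textwidth}{each $B\in K\cap G\cap G'$ meets an earlier ball $A\in K$
with $B\subseteq3A$. Moreover, $A\in D$ if $B\in D'$.}
\end{equation}
Indeed, suppose $B\in D'\setminus D$. As $B\in G$, property~\eqref{eq:prune} gives
an earlier ball $A\in D$ that meets $B$ and has $B\subseteq3A$. The balls of $D'$
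are disjoint, so $A\notin D'$, and thus $A\in K$. The case $B\in D\setminus D'$ is
symmetric. By~\eqref{eq:cascade}, the earliest ball of each cascade belongs to
$G\sd G'$. Hence B3 shows that \emph{there are at most two cascades}.

Consider a cascade $K$ that contains a ball of $D'$, and put
\[
  M:=\{3B:B\in K\cap D\}\cup(K\setminus G).
\]
Every ball of $K$ is contained in a ball of $M$. This is clear for $K\cap D$ and
$K\setminus G$, and for the remaining balls it follows from~\eqref{eq:cascade}.
Conversely, every ball of $M$ contains a ball of $K$ with the same center. Since
$K$ is connected, so is $M$. The radii in $M$ are at most $3R$, and B3 gives
$\sr(M)\le3\,\sr(K\cap D)+2R$. By Lemma~\ref{lem:centroid}, all points covered by
$K$ are within distance $3\,\sr(K\cap D)+5R$ of the center of some ball $A\in K$.

Choose a ball $A_K\in K\cap D'$ that equals or meets $A$. One exists: if $A\in D$,
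then $A$ has a neighbor in $K$, and this neighbor is not in $D$. The centers of
$A$ and $A_K$ are at distance at most $2R$. We enlarge $A_K$ to radius
\[
  3\,\sr(K\cap D)+9R .
\]
It then contains every point within distance $2R$ of a point covered by $K$. In
particular, it contains every ball of $\calb$ that meets a ball of $K$.

We select these enlarged balls $A_K$, together with all balls of $D\cap D'$, which
we triple. Before enlargement, the selected balls form a subfamily of $D'$. So
they are pairwise disjoint, and by B2 there are at most $k'$ of them. Each
$B\in G'$ meets some $A\in D'$ with $B\subseteq3A$, by~\eqref{eq:prune} or with
$A=B$. If $A\in D$, then $3A$ is in our solution. Otherwise $A$ lies in a cascade
$K$, and the enlarged $A_K$ contains $B$. Hence we cover everything that $G'$
covers, which includes $p$ targets. Finally, there are at most two cascades, so
by B1 the total radius is at most
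\[
  3\,\sr(D\cap D')+3\,\sr(D\setminus D')+18R
  \;=\;3\,\sr(D)+18R\;\le\;3\,\sr(O)+24R. \qedhere
\]
\end{proof}

\appendix

\section{$3$-approximation for generalized lower bounds.}\label{apx:lb}

In the model of~\cite{BERW}, each point $i$ has a family $\calx_i\subseteq2^X$ of
permitted clusters, which is closed under taking supersets. A solution opens at
most $k$ centers and assigns all but at most $m$ points to them. The set assigned
to each open center $i$ must belong to $\calx_i$, and $i$ pays the largest distance
to a point of this set. As in~\cite{BERW}, the algorithm needs to know only the
least radius $d_i$ with $B(i,d_i)\in\calx_i$, where $d_i=\infty$ if there is none.

\begin{thm}\label{thm:lb}
\textsc{Minimum Sum of Radii} with outliers and generalized lower bounds has a
deterministic polynomial-time $3$-approximation algorithm.
\end{thm}
\begin{proof}
Call a ball $B(i,d(i,j))$ \emph{allowed} if $d(i,j)\ge d_i$. The nonempty clusters
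of an optimal solution give at most $k$ allowed balls, of total radius $\OPT$, that
cover at least $n-m$ points. Proceed as in Section~\ref{sec:main} with two changes:
$P$ consists of the $24$ largest of these balls, and $\calb$ contains only allowed
balls. Then~\eqref{eq:setting} still holds. Lemmas~\ref{lem:compute}
and~\ref{lem:round} yield at most $k'$ pairwise disjoint allowed balls, which we
call \emph{cores}, together with their enlarged radii. In the trivial cases
$p\le0$ and $R=0$, we have no cores or cores of radius zero, at no cost.

We insert the guessed balls as in~\cite{AS}, one at a time. If $B\in P$ meets no
current core, it becomes a core, with enlarged radius $r_B$. Otherwise we add
$2r_B$ to the enlarged radius of one core that $B$ meets. In both cases, $B$ now
lies inside an enlarged core. We end with at most $k$ pairwise disjoint cores,
whose enlargements cover at least $n-m$ points.

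Open the centers of the cores, which are distinct, and assign the points of each
core to its center. This satisfies all lower bounds. Assign every other covered
point to the center of an enlarged core that contains it. In the trivial cases,
the cost is at most $2\,\sr(P)\le2\,\OPT$. Otherwise $\sr(P)\ge24R$, and the cost
is at most
\[
  2\,\sr(P)+3\,\sr(O)+24R\;\le\;3\,\sr(P)+3\,\sr(O)\;=\;3\,\OPT. \qedhere
\]
\end{proof}

\end{document}
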